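\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsfonts,enumerate,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\gr}{gr}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title[Inverse automorphisms of undistorted linear groups]
{Bounds on norms of inverse automorphisms of undistorted linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20F65, 20E36, 20F36, 20F55, 20F10, 14R10}
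\keywords{Inverse automorphism, right-angled Artin group, special group, stretch factor, representation variety}

\begin{abstract}
Call a finitely generated group {\em undistorted linear} if its word length is controlled by the logarithmic size of the matrix entries in finitely many representations over valued fields. Virtually compact special groups and Coxeter groups are examples. We prove that in such a group the norm of the inverse of an automorphism is bounded by a polynomial in the norm of the automorphism. We also extend the Handel--Mosher inequality for stretch factors from free groups to compact special groups and Coxeter groups; for a right-angled Artin group on $r$ generators the constant can be taken to be $4r^3$. Both results fail for a polycyclic group $\ZZ^4\rtimes\ZZ$, and no bound of any kind holds for all finitely generated groups. This answers questions of Ladra, Silva and Ventura.
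\end{abstract}

\maketitle

\section*{Introduction}

This paper is about how much longer than an automorphism its inverse can be. Given a group $G$ with generators $s_1,\ldots,s_r$, the {\em norm} $\|\varphi\|$ of $\varphi\in\Aut(G)$ is the sum of the word lengths of the $\varphi(s_i)$. The problem is to bound $\|\varphi^{-1}\|$ in terms of $\|\varphi\|$.

For $G=\ZZ^r$, Cramer's rule gives $\|\varphi^{-1}\|\leq C\|\varphi\|^{r-1}$, and the maps
$$e_1\mapsto e_1,\quad e_2\mapsto e_2+ne_1,\quad\ldots,\quad e_r\mapsto e_r+ne_{r-1}$$
show that the exponent is right. For free groups, Handel and Mosher \cite{HM} proved that the logarithms of the expansion factors of an outer automorphism and of its inverse have a ratio bounded in terms of the rank. Algom-Kfir and Bestvina \cite{AB} gave another proof in the irreducible case through the Lipschitz metric on Outer space, and Syrigos \cite{Sy} obtained a relative version for free products.

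Ladra, Silva and Ventura \cite{LSV} posed the problem for arbitrary finitely generated groups. They called the largest value of $\|\varphi^{-1}\|$ subject to $\|\varphi\|\leq n$ the {\em gap} of the group, and showed that its outer version is polynomially bounded for free groups. They asked whether the gap itself is polynomially bounded for free groups of rank at least three, whether some group has an exponential gap, and whether there is any bound valid for all finitely generated groups.

The natural next case is that of right-angled Artin groups, which include both $\ZZ^r$ and the free groups, and beyond them the special groups of Haglund and Wise \cite{HW1}. Growth of automorphisms has only recently become accessible there: Fioravanti \cite{F} proved that an outer automorphism of a virtually compact special group grows either at most polynomially or exponentially, and that its stretch factor is an algebraic integer. We know of no earlier uniform comparison between $\varphi$ and $\varphi^{-1}$ covering all right-angled Artin groups.

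We prove that
$$\|\varphi^{-1}\|\leq C\,\|\varphi\|^{D}\qquad\text{for all }\varphi\in\Aut(G)$$
whenever $G$ is {\em undistorted linear}, that is, quasi-isometrically embedded in a finite product of general linear groups over valued fields (Theorem~\ref{Tmain}). The exponent $D$ is the dimension of a representation variety of $G$. The class contains the virtually compact special groups, the Coxeter groups and the braid groups, together with their undistorted subgroups. No knowledge of the structure of $\Aut(G)$ is needed. An automorphism acts on the representation variety by a polynomial map of degree at most $\|\varphi\|$, the inverse map is controlled by elimination, and the hypothesis on $G$ turns this control back into a bound on word length. For free groups, the link between word length and degrees on character varieties appears in work of Hadari \cite{Ha}, who used it to compute algebraic entropy. We do not claim that our exponents are optimal.

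The paper has two sections.

The first fixes the metric notions and collects what is needed about representation varieties. It ends with a variant, for arbitrary affine varieties, of Gabber's bound on the degree of the inverse of a polynomial automorphism.

The second contains the results, in four subsections. The first of these treats representations with polynomial entries, where B\'ezout's inequality is enough. This covers special groups and Coxeter groups, and yields the Handel--Mosher inequality for them. For a right-angled Artin group on $r$ generators it reads
$$\log\str(\varphi^{-1})\leq 4r^3\log\str(\varphi)$$
(Corollary~\ref{Cspecial}). It also yields a polynomial-time algorithm that recognizes and inverts automorphisms of a virtually compact special group.

The next two subsections deal with arbitrary valued fields, where heights have to be bounded along with degrees. The resulting inequality holds for all generating sets of $G$, and not only for those that come from automorphisms.

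The last subsection drops the hypothesis. We exhibit a polycyclic group with an automorphism of at most linear growth whose inverse grows exponentially, and three-generator groups with arbitrarily large gap. Together with the main theorem, this answers the three questions above.

\section{Notation and tools}

\subsection{Metric recap}

Throughout, $G$ is a nontrivial group with a fixed finite generating set $s_1,\ldots,s_r$. For $g\in G$ we write $|g|$ for the word length, $|g|_c$ for the least length of a conjugate of $g$, and $\tau(g)=\lim_k|g^k|/k$ for the stable length. Set $\|\varphi\|=\sum_i|\varphi(s_i)|$ for $\varphi\in\Aut(G)$, and $\|\Phi\|=\min_{\varphi\in\Phi}\|\varphi\|$ for $\Phi\in\Out(G)$. The gap functions of \cite{LSV} are
$$\alpha_G(n)=\max\{\|\varphi^{-1}\|:\|\varphi\|\leq n\},\qquad
\beta_G(n)=\max\{\|\Phi^{-1}\|:\|\Phi\|\leq n\}.$$
One has $\beta_G\leq\alpha_G$. A change of generators only rescales the arguments and values of these functions by bounded factors.

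Both norms are submultiplicative, so the {\em growth rates} $\gr(\varphi)=\lim_m\|\varphi^m\|^{1/m}$ and $\gr(\Phi)=\lim_m\|\Phi^m\|^{1/m}$ exist. The {\em stretch factor}
$$\str(\varphi)=\sup_{g\in G}\ \limsup_{m\to\infty}\,|\varphi^m(g)|_c^{1/m}$$
depends only on the outer class of $\varphi$.

If $G$ is a CAT(0) group, meaning that it acts properly and cocompactly by isometries on a CAT(0) space, then there is a constant $c$ with
\begin{equation}\label{cat0}
|g|_c\leq c\,(1+\tau(g))\qquad\text{for all } g\in G.
\end{equation}
Indeed, the least displacement of $g$ is attained and equals $\lim_k d(x,g^kx)/k$ (\cite[Chapter II.6]{BH}). After conjugating $g$ it is attained in a fixed compact set, and the \v{S}varc--Milnor lemma gives (\ref{cat0}).

A {\em valued field} is a field $K$ with an absolute value $|\cdot|_K$, archimedean or not. For a vector or matrix $\xi$ with entries $\xi_i\in K$, put
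$$h(\xi)=\log\max_i\{1,|\xi_i|_K\}.$$
We say that $G$ is {\em undistorted linear} if there are finitely many representations $\rho_j:G\to\GL_{N_j}(K_j)$ over valued fields and a constant $c$ such that
\begin{equation}\label{undistorted}
|g|\leq c\,\big(1+\max_j h(\rho_j(g))\big)\qquad\text{for all } g\in G.
\end{equation}
The opposite estimate $h(\rho_j(g))=O(|g|)$ is automatic.

The degree of a vector or matrix over $\CC[t]$ is the largest degree of an entry, with $\deg 0=0$. An {\em undistorted polynomial representation} is a homomorphism $\rho:G\to\GL_N(\CC[t])$ such that $|g|\leq c\,(1+\deg\rho(g))$. This is a case of (\ref{undistorted}), with $K=\CC(t)$ and $|f|_K=\exp(\deg f)$ for $f\neq0$.

\begin{lem}\label{Lclosure}
Being undistorted linear, and having an undistorted polynomial representation, are properties inherited by undistorted subgroups and by overgroups of finite index.
\end{lem}
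\begin{proof}
For subgroups, restrict the representations. Let $H$ have finite index in $G$, and let $\tilde\rho$ be induced from a representation $\rho$ of $H$. Write $g=g_0u$, with $g_0\in H$ and $u$ in a fixed finite set. Since $\rho(g_0)$ is a block of $\tilde\rho(g)\tilde\rho(u)^{-1}$, we have $h(\rho(g_0))\leq h(\tilde\rho(g))+O(1)$. Also $|g|=O(1+|g_0|_H)$. So the induced representations satisfy (\ref{undistorted}).
\end{proof}

\subsection{Elements of representation varieties}

A representation $\rho$ of $G$ in $\GL_N$ is determined by the $2rN^2$ entries of the matrices $\rho(s_i)^{\pm1}$. In these coordinates the representations form an affine scheme $\mathcal{R}_N(G)$ over $\ZZ$, of dimension at most $rN^2$ over any field. For a polynomial $P$ with integer coefficients, let $L(P)$ be the sum of their absolute values. We use the following facts.
\begin{enumerate}
\item[(R1)] Each entry of $\rho(g)$ is given by an integer polynomial $P$ in the coordinates, with $\deg P\leq|g|$ and $L(P)\leq N^{|g|}$. Hence the function $\tr_g:\rho\mapsto\tr\rho(g)$ is given by a polynomial of degree at most $|g|_c$.
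\item[(R2)] If $w_1,\ldots,w_l$ generate $G$, then the entries of the $\rho(w_j)^{\pm1}$ generate the coordinate ring of $\mathcal{R}_N(G)$.
\item[(R3)] There are $g_1,\ldots,g_p\in G$ such that, over $\CC$, every $\tr_g$ is a polynomial in $\tr_{g_1},\ldots,\tr_{g_p}$.
\end{enumerate}
The first two follow by multiplying matrices. The third follows from Procesi's theorem that the traces of words in finitely many generic matrices generate a finitely generated algebra (\cite[Theorem 3.4]{P}).

Over an algebraically closed field, the degree of a closed subset of affine or projective space means the sum of the degrees of its irreducible components. Recall from \cite[Theorem 1 and Proposition 3]{He} the B\'ezout inequality $\deg(Z\cap Z')\leq\deg Z\cdot\deg Z'$, and the fact that a closed set of degree $e\geq1$ is the zero set of polynomials of degree at most $e$. If $F$ is a polynomial map of degree at most $d$, where $d\geq1$, then
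\begin{equation}\label{image}
\deg\overline{F(Z)}\leq d^{\,\dim Z}\deg Z.
\end{equation}
To see this, assume that $Z$ is irreducible and set $q=\dim\overline{F(Z)}$. A general affine subspace of codimension $q$ meets $F(Z)$ in $\deg\overline{F(Z)}$ points. Its preimage in $Z$ has at least that many components, and at most $d^q\deg Z$ by B\'ezout.

Gabber's theorem (see \cite{BCW}) says that the inverse of a polynomial automorphism of $\CC^D$ of degree $d$ has degree at most $d^{D-1}$. We need the following version of it.

\begin{prop}\label{Pdegree}
Let $X\subset\CC^M$ be a closed set of degree $\delta$ and dimension at most $D$, where $D\geq1$. Let $F:\CC^M\to\CC^m$ be a polynomial map of degree at most $d$, where $d\geq 1$. Let $f$ be a polynomial of degree at most $e$ which agrees on $X$ with a polynomial in the components of $F$. Then every polynomial curve $\gamma:\CC\to X$ satisfies
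$$\deg(f\circ\gamma)\leq\delta\,e\,d^{D-1}\deg(F\circ\gamma).$$
\end{prop}
\begin{proof}
Passing to a component that contains the curve, we may assume that $X$ is irreducible. We may also assume that $q=\deg(f\circ\gamma)$ is positive. Choose $a\in\CC$ such that $f\circ\gamma-a$ has $q$ distinct roots, and set $Z=X\cap\{f=a\}$. Since $f$ is not constant on $X$, we have $\dim Z\leq D-1$ and $\deg Z\leq\delta e$. By (\ref{image}), the set $Y=\overline{F(Z)}$ has degree at most $\delta e d^{D-1}$.

Write $f=P\circ F$ on $X$. Then $P$ is constant on $Y$ but not on the curve $F\circ\gamma$, so this curve is not contained in $Y$. Hence some polynomial $Q$ of degree at most $\delta e d^{D-1}$ vanishes on $Y$ and has $Q\circ F\circ\gamma\neq0$. The latter polynomial vanishes at the $q$ roots of $f\circ\gamma-a$. Therefore $q\leq\deg Q\cdot\deg(F\circ\gamma)$.
\end{proof}

\section{Upper bounds when the group is undistorted linear}

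\subsection{Polynomial representations and special groups}

We start by producing the representations. They are the usual reflection representations with the parameter left as an indeterminate. The passage from Artin groups to Coxeter groups uses the homomorphism of Hsu and Wise \cite{HsW}.

\begin{lem}\label{Lraag}
A right-angled Coxeter group on $r$ generators has an undistorted polynomial representation of dimension $r$. A right-angled Artin group on $r$ generators has one of dimension $2r$.
\end{lem}
\begin{proof}
Let $W$ be a right-angled Coxeter group with standard generators $\sigma_1,\ldots,\sigma_r$, and write $i\nsim j$ if $\sigma_i$ and $\sigma_j$ do not commute. Let $\rho(\sigma_i)$ act on $v\in\CC[t]^r$ by changing only the $i$-th coordinate, according to
\begin{equation}\label{reflection}
v_i\longmapsto -v_i+t\sum_{j\nsim i}v_j.
\end{equation}
These maps are involutions and satisfy the commutation relations, so they define a representation of $W$.

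Call a word {\em separated} if between any two occurrences of a letter $\sigma_i$ there is a letter $\sigma_j$ with $j\nsim i$. We claim that a separated word representing $g$ has length at most $r(1+\deg\rho(g))$.

A central generator occurs at most once in such a word, and its coordinate does not interact with the others, so we disregard these indices. Apply the letters one at a time, from right to left, to $v=(1,\ldots,1)$. We show by induction that all coordinates keep a positive leading coefficient, and that each application of $\sigma_i$ strictly increases $\deg v_i$, to the value $1+\max_{j\nsim i}\deg v_j$. By positivity no leading terms cancel in the sum in (\ref{reflection}). So it suffices to check that $\deg v_i\leq\max_{j\nsim i}\deg v_j$ just before $\sigma_i$ is applied. The first time, this holds because $\deg v_i=0$. At any later time, some $\sigma_j$ with $j\nsim i$ has been applied since $v_i$ last changed. That step made $\deg v_j>\deg v_i$, and no degree has decreased since.

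At the end, $\deg v_i$ is at least the number of occurrences of $\sigma_i$, and it is at most $\deg\rho(g)$. This proves the claim. Geodesic words are separated, so $\rho$ is undistorted.

Now take a right-angled Artin group with standard generators $a_1,\ldots,a_r$. Let $W$ be generated by involutions $\sigma_i',\sigma_i''$, subject to the relations that the two letters of index $i$ commute with the two letters of index $j\neq i$ whenever $a_i$ commutes with $a_j$. Then $a_i\mapsto\sigma_i'\sigma_i''$ defines a homomorphism to $W$, and this substitution turns a geodesic word into a separated word. Indeed, two consecutive occurrences of $\sigma_i'$ come from two consecutive occurrences of $a_i^{\pm1}$. If the signs agree, then $\sigma_i''$ lies between them. If the signs differ, then the geodesic word has a letter between them that does not commute with $a_i$. The same holds for $\sigma_i''$, and the claim applies.
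\end{proof}

\begin{thm}\label{Tpoly}
Suppose that $G$ has an undistorted polynomial representation of dimension $N$. Let $D\geq2$ be an upper bound for the dimension of $\mathcal{R}_N(G)$ over $\CC$. Then there are a constant $C$ and elements $g_1,\ldots,g_p\in G$ such that, for all $\varphi\in\Aut(G)$ and $g\in G$,
\begin{enumerate}
\item[{\rm (a)}] $\|\varphi^{-1}\|\leq C\,\|\varphi\|^{D-1}$;
\item[{\rm (b)}] $\tau(\varphi^{-1}(g))\leq C\,|g|\,\max_i|\varphi(g_i)|_c^{D-1}$.
\end{enumerate}
If $G$ is also a {\rm CAT(0)} group, then $\str(\varphi^{-1})\leq\str(\varphi)^{D-1}$.
\end{thm}
\begin{proof}
Let $\rho$ be the given representation, let $X$ be the set of complex points of $\mathcal{R}_N(G)$, and let $\delta=\deg X$. We regard $\rho\circ\varphi^{-1}$ as a polynomial curve $\gamma$ in $X$.

(a) Let $F$ assign to a representation the entries of its values at the elements $\varphi(s_i)^{\pm1}$. By (R1), $F$ has degree at most $\|\varphi\|$. By (R2), each coordinate function of $X$ is a polynomial in the components of $F$. The curve $F\circ\gamma$ consists of the entries of the $\rho(s_i)^{\pm1}$, so its degree $c$ does not depend on $\varphi$. Proposition~\ref{Pdegree}, applied to the coordinate functions, gives
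$$\deg\rho(\varphi^{-1}(s_i))\leq c\,\delta\,\|\varphi\|^{D-1}.$$
Since $\rho$ is undistorted, (a) follows.

(b) Take $g_1,\ldots,g_p$ as in (R3), not all trivial. This time let
$$F=(\tr_{\varphi(g_1)},\ldots,\tr_{\varphi(g_p)}),$$
which has degree at most $d=\max_i|\varphi(g_i)|_c\geq1$. Precomposing representations with $\varphi$ in (R3) shows that every trace function is a polynomial in the components of $F$. Once more $F\circ\gamma=(\tr\rho(g_i))_i$ has a degree $c'$ that does not depend on $\varphi$.

Set $A=\rho(\varphi^{-1}(g))$ and $b=c'\delta\,|g|\,d^{D-1}$. Proposition~\ref{Pdegree}, applied to $f=\tr_{g^j}$, gives $\deg\tr(A^j)\leq jb$ for all $j\geq1$. By Newton's identities, the $j$-th coefficient of the characteristic polynomial of $A$ has degree at most $jb$. The Cayley--Hamilton theorem and induction on $k$ then give
$$\deg A^k\leq kb+\max_{0\leq j<N}\deg A^j.$$
As $\rho$ is undistorted, dividing by $k$ and passing to the limit bounds $\tau(\varphi^{-1}(g))$ by a fixed multiple of $b$.

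For the last assertion, apply (b) to $\varphi^m$, use (\ref{cat0}), and take $m$-th roots.
\end{proof}

A {\em compact special} group is the fundamental group of a compact nonpositively curved cube complex that is special in the sense of \cite{HW1}.

\begin{cor}\label{Cspecial}
The functions $\alpha_G$ and $\beta_G$ are polynomially bounded if $G$ is virtually compact special or a finitely generated Coxeter group. If $G$ is compact special or a finitely generated Coxeter group, then there is $e\geq1$ such that
$$\frac1e\log\str(\varphi)\leq\log\str(\varphi^{-1})\leq e\log\str(\varphi)\qquad\text{for all }\varphi\in\Aut(G).$$
Both $e$ and the degree of the polynomial bound can be taken to be $r^3$ for a right-angled Coxeter group on $r$ generators, and $4r^3$ for a right-angled Artin group on $r$ generators.
\end{cor}
\begin{proof}
A special cube complex with finitely many hyperplanes maps by a local isometry to the standard complex of a finitely generated right-angled Artin or Coxeter group, possibly after passing to a finite cover. This map lifts to an isometric embedding of universal covers (\cite[Sections 3 and 4]{HW1}). So a virtually compact special group has a subgroup of finite index that is undistorted in a right-angled Artin or Coxeter group.

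The same is true of a finitely generated Coxeter group. It acts on a CAT(0) cube complex with finitely many orbits of hyperplanes, and its Cayley graph embeds isometrically in the $1$-skeleton \cite{NR}. By \cite{HW2}, the quotient of this complex by a suitable torsion-free subgroup of finite index is special.

By Lemmas~\ref{Lclosure} and~\ref{Lraag}, all these groups have undistorted polynomial representations. Compact special groups are CAT(0), and so are Coxeter groups by Moussong's theorem (see \cite{Da}). Now apply Theorem~\ref{Tpoly} to $\varphi$ and $\varphi^{-1}$, with $D=rN^2+1$.
\end{proof}

The bound also makes inversion feasible. For free groups the next statement is classical, by Nielsen reduction.

\begin{prop}\label{Palgorithm}
Fix a virtually compact special group $G$. There is a polynomial-time algorithm which, given words $w_i=\varphi(s_i)$ defining an endomorphism $\varphi$ of $G$, decides whether $\varphi$ is an automorphism and, if it is, returns words for the $\varphi^{-1}(s_i)$.
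\end{prop}
\begin{proof}
Some subgroup of finite index in $G$ is a virtual retract of a right-angled Artin group (\cite[Section 6]{HW1}), and the latter has finite index in a right-angled Coxeter group $W$ (\cite{DJ}). Shrinking the subgroup, we obtain a normal subgroup $H$ of finite index in $G$ which is a retract of a subgroup $W_0$ of finite index in $W$.

At $t=2$, formula (\ref{reflection}) is the geometric representation of $W$. It is faithful, and $|w\sigma_i|<|w|$ exactly when the $i$-th column of the matrix of $w$ has no positive entry (\cite[Section 5.4]{Hu}). Restrict it to $H$ and induce to $G$. This gives a faithful representation $\pi:G\to\GL_N(\ZZ)$, so the word problem of $G$ is solvable in polynomial time.

From $\pi(g)$ one can recover a word for $g$ in time polynomial in $|g|$, as follows. Find the coset representative $u$ for which $\pi(gu^{-1})$ is block diagonal. Its first block is the matrix of $gu^{-1}\in H\subset W$, and repeated use of the column test gives a geodesic word in $W$ for this element. Rewrite that word in Schreier generators of $W_0$ and apply the retraction.

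Let $n$ be the total length of the $w_i$. To a fixed finite set of equations for $\mathcal{R}_N(G)$, add the equations $\rho(w_i)=\pi(s_i)$. The number of unknowns is fixed. By (R1) the degrees and the bit sizes of the coefficients are $O(n)$, and the system can be written out in polynomial time.

Suppose that $\varphi$ is an automorphism. Then the only real solution is $\pi\circ\varphi^{-1}$, and by Corollary~\ref{Cspecial} its coordinates are integers with polynomially many bits. In a fixed number of unknowns, real solvability of a system of polynomial equations and inequalities is decidable in time polynomial in the degrees, the number of conditions and the bit size (\cite[Theorem 1.1]{Re}). So binary search finds the coordinates, and we recover words $u_i$ for the $\varphi^{-1}(s_i)$, all within a polynomial time bound.

On an arbitrary input, run this procedure for that amount of time. Accept if it returns words with $\varphi(u_i)=s_i$, and reject otherwise. If we accept, then $\varphi$ is surjective. It is then an automorphism, because finitely generated linear groups are Hopfian by Malcev's theorem.
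\end{proof}

\subsection{Arbitrary valued fields: preliminaries}

Over $\RR$ or $\QQ_p$, a degree bound says nothing about the size of a point until the coefficients are bounded as well. We control the inverse of a map through an equation that vanishes on its graph, as is done for degrees of birational maps in \cite{HS}. The equation comes from a finite projection and Perron's dimension count, as in Jelonek's proof of the effective Nullstellensatz \cite{J}. Sharp arithmetic versions of that method are given in \cite{DKS}. A cruder estimate is enough here, and we prove it directly.

Let $K$ be an algebraically closed valued field. Set $k=\QQ$ in characteristic zero and $k=\overline{\FF}_p\subset K$ in characteristic $p$. In the second case $|\cdot|_K$ is trivial on $k$. Fix a prime ideal $\fp\subset k[x]=k[x_1,\ldots,x_M]$ such that $A=k[x]/\fp$ has dimension $D\geq1$. Let $A_{\leq T}$ be the image in $A$ of the polynomials of degree at most $T$.

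\begin{lem}\label{Lcount}
There is a constant $c$ such that, for every integer $T\geq1$, there is an injective $k$-linear map $A_{\leq T}\to k^E$ with $E\leq cT^D$. In characteristic zero it can be chosen to send the class of each $P\in\ZZ[x]$ of degree at most $T$ to an integer vector with entries bounded by $\exp(cT)L(P)$.
\end{lem}
\begin{proof}
Choose a transcendence basis $z=(z_1,\ldots,z_D)$ of the fraction field of $A$, and a basis of this field over $k(z)$ whose first element is $1$. There is a nonzero $q\in k[z]$ such that multiplication by $qx_i$ has a matrix $M_i$ over $k[z]$, for every $i$. In characteristic zero we take $q$ and the $M_i$ to have integer coefficients.

If $P=\sum p_ax^a$ has degree at most $T$, then the coordinate vector of $q^TP$ is the first column of
$$\sum_a p_a\,q^{T-|a|}M_1^{a_1}\cdots M_M^{a_M}.$$
Its entries are polynomials of degree $O(T)$ in $D$ variables. Send the class of $P$ to the list of their coefficients. The bound on the entries holds because $L$ is subadditive and submultiplicative.
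\end{proof}

We use two classical facts (\cite[Lemmas 2.9.1 and 1.6.11]{BG}). {\em Siegel's lemma}: a system of $E$ homogeneous linear equations in $U>E$ unknowns, with integer coefficients bounded by $H\geq1$, has a nonzero integer solution bounded by $(UH)^{E/(U-E)}$. {\em Gelfond's lemma}: if a nonzero integer polynomial has coefficients bounded by $H$ and partial degrees with sum $d$, then each of its factors over $\ZZ$ has coefficients bounded by $2^dH$.

\begin{prop}\label{Pheight}
For every $c_0\geq 1$ there is a constant $C$ with the following property. Let $n\geq1$ be an integer, and let $F=(F_1,\ldots,F_m)$ consist of polynomials in $\ZZ[x]$ whose classes generate the $k$-algebra $A$, with
$$m\leq c_0n,\qquad\deg F_j\leq n,\qquad L(F_j)\leq\exp(c_0n).$$
Then every zero $\xi\in K^M$ of $\fp$ satisfies
$$h(\xi)\leq C\,n^{D-1}\big(n+h(F(\xi))\big).$$
\end{prop}
\begin{proof}
Implied constants depend only on $K$, $\fp$ and $c_0$.

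{\em A finite projection.} Let $X$ be the zero set of $\fp$ over $\bar k$. Since $F$ is a closed embedding on $X$, the image $Y=F(X)$ is closed of dimension $D$. By (\ref{image}) its degree $e$ is $O(n^D)$. Let $Y_\infty$ be the part at infinity of its projective closure. It has dimension $D-1$, and its intersection with any linear subspace has at most $e$ components.

Choose linear forms $\lambda_1,\ldots,\lambda_D$ in $m$ variables over $k$, one after another, so that $\lambda_j$ does not vanish identically on any component of $Y_\infty\cap\{\lambda_1=\cdots=\lambda_{j-1}=0\}$. It suffices that $\lambda_j$ be nonzero at one chosen point of each component. This is the nonvanishing of a nonzero polynomial of degree at most $e$ in the coefficients of $\lambda_j$. In characteristic zero we may therefore take these coefficients in $\{0,1,\ldots,e\}$.

The $\lambda_j$ have no common zero on $Y_\infty$, so they define a finite map $Y\to\mathbb{A}^D$. Set $y_j=\lambda_j(F)$. Then $A$ is finite over $k[y_1,\ldots,y_D]$, and the $y_j$ are algebraically independent in $A$. Each $y_j$ has degree at most $n$, and in characteristic zero $\log L(y_j)=O(n)$. In all characteristics,
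\begin{equation}\label{hy}
h(y(\xi))\leq\log(me)+h(F(\xi))\leq O(n)+h(F(\xi)).
\end{equation}

{\em An equation on the graph.} Fix an index $i$. For an integer $B\geq1$, consider the products
$$x_i^a\,y_1^{b_1}\cdots y_D^{b_D},\qquad 0\leq a\leq nB,\quad 0\leq b_j\leq B.$$
There are $U=(nB+1)(B+1)^D>nB^{D+1}$ of them, and each has degree at most $T=(D+1)nB$. By Lemma~\ref{Lcount}, a linear relation among them in $A$ amounts to $E\leq c(D+1)^Dn^DB^D$ linear equations. Take $B=\lceil 2c(D+1)^Dn^{D-1}\rceil$. Then $U>2E$ and $T=O(n^D)$. So there is a nonzero polynomial $Q\in k[Z,Y_1,\ldots,Y_D]$ such that
$$Q(x_i,y)=0\ \text{ in }A,\qquad\deg_ZQ\leq nB,\qquad\deg_{Y_j}Q\leq B.$$
In characteristic zero each of the products has $\log L=O(nB)=O(T)$. Hence the linear system has integer coefficients bounded by $\exp(O(T))$. By Siegel's lemma we may take $Q$ with integer coefficients bounded by $\exp(O(n^D))$.

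{\em A monic equation.} The element $x_i$ is integral over the normal domain $k[y]$. Its minimal polynomial over $k(y)$ is therefore a polynomial $P\in k[Z,Y_1,\ldots,Y_D]$ that is monic in $Z$. Division with remainder shows that $P$ divides $Q$, so $\deg_{Y_j}P\leq B$.

We claim that every coefficient $a$ of $P$ has $|a|_K\leq\exp(O(n^D))$. This is clear in characteristic $p$. In characteristic zero, the primitive integer multiple of $P$ divides $Q$ over $\ZZ$ by Gauss's lemma. Its coefficients are bounded by $\exp(O(n^D))$ by Gelfond's lemma. Since $P$ is monic, $a$ is a quotient of two of these integers. By Ostrowski's theorem, $|\cdot|_K$ restricts on $\QQ$ to the trivial absolute value or to a fixed power of the real or a $p$-adic one. The claim follows in each case.

Finally, $\xi_i$ is a root of the monic polynomial $P(Z,y(\xi))$, whose coefficients have absolute value at most
$$(B+1)^D\exp\big(O(n^D)+DB\,h(y(\xi))\big).$$
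The absolute value of a root of a monic polynomial is at most one plus the largest absolute value of a coefficient. As $B=O(n^{D-1})$, the proposition follows from (\ref{hy}).
\end{proof}

\subsection{Arbitrary valued fields: main theorems}

The first theorem holds for every finitely generated group. It says that a representation which is small on a short generating set cannot be very large on the standard one.

\begin{thm}\label{Tgenerators}
Let $K$ be a valued field, let $N\geq1$, and let $D\geq1$ be an upper bound for the dimension of $\mathcal{R}_N(G)$ over $K$. There is a constant $C$ such that, for every generating set $w_1,\ldots,w_l$ of $G$ with $\sum_j|w_j|\leq n$ and every $\rho:G\to\GL_N(K)$,
$$\max_i h(\rho(s_i)^{\pm1})\leq C\,n^D\big(1+\max_j h(\rho(w_j)^{\pm1})\big).$$
\end{thm}
\begin{proof}
Extending the absolute value, we may assume that $K$ is algebraically closed. Discard the trivial $w_j$, so that $l\leq n$. Let $F$ list the polynomials that give the entries of the matrices at the $w_j^{\pm1}$. The point $\rho$ lies on one of the finitely many irreducible components of $\mathcal{R}_N(G)$ over $k$. Those of dimension zero account for finitely many representations, which are absorbed in $C$. To each of the others Proposition~\ref{Pheight} applies with $c_0=2N^2$, by (R1) and (R2).
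\end{proof}

\begin{thm}\label{Tmain}
Let $G$ be undistorted linear, by means of representations $\rho_j:G\to\GL_{N_j}(K_j)$. Let $D\geq1$ bound the dimension of $\mathcal{R}_{N_j}(G)$ over $K_j$ for every $j$; for instance, $D=r\max_jN_j^2$. Then there is a constant $C$ such that
\begin{equation}\label{mainbound}
\beta_G(n)\leq\alpha_G(n)\leq C\,n^D\qquad\text{for all }n.
\end{equation}
In particular, every automorphism or outer automorphism $\varphi$ of $G$ satisfies
$$\gr(\varphi)^{1/D}\leq\gr(\varphi^{-1})\leq\gr(\varphi)^D,$$
and if $\|\varphi^m\|=O(m^a)$ then $\|\varphi^{-m}\|=O(m^{aD})$.
\end{thm}
\begin{proof}
Let $\varphi\in\Aut(G)$. Apply Theorem~\ref{Tgenerators} to the generating set $w_i=\varphi(s_i)$ and the representation $\rho=\rho_j\circ\varphi^{-1}$. The matrices $\rho(w_i)=\rho_j(s_i)$ do not depend on $\varphi$. Hence
$$h\big(\rho_j(\varphi^{-1}(s_i))\big)=O(\|\varphi\|^D)$$
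for all $i$ and $j$, uniformly in $\varphi$. Now (\ref{undistorted}) gives (\ref{mainbound}). The other assertions follow by applying (\ref{mainbound}) to the powers of $\varphi$ and of $\varphi^{-1}$.
\end{proof}

\begin{rem}
Theorem~\ref{Tmain} applies to any finitely generated group acting isometrically on a symmetric space of noncompact type so that an orbit map is a quasi-isometric embedding, since the adjoint representation then satisfies (\ref{undistorted}). It also applies to braid groups and their undistorted subgroups. Indeed, Krammer \cite[Theorem 6.1]{K} expresses the length of a braid, for a certain finite generating set, as $\max\{b-a,b,-a\}$, where $t^a$ and $t^b$ are the extreme powers of $t$ in its matrix over $\ZZ[q^{\pm1},t^{\pm1}]$. So (\ref{undistorted}) holds for the valuations of $\QQ(q)(t)$ at $t=0$ and $t=\infty$.
\end{rem}

\begin{rem}
Theorem~\ref{Tgenerators} cannot be proved by writing the $s_i$ as short words in the $w_j$. In the direct square of a free group of rank $6$, it is undecidable whether a finite set generates the group (\cite[Theorem IV.4.4]{LS}). In that right-angled Artin group the lengths of such words therefore have no recursive bound in terms of $n$.
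\end{rem}

\subsection{Dropping the hypothesis}

We first show that linearity is not enough, even for a finitely presented subgroup of $\GL_5(\ZZ)$. Groups of the following kind were used by Conner \cite{C} to show that stable lengths in a polycyclic group can accumulate at zero.

\begin{prop}\label{Ppolycyclic}
Let $R=\ZZ[x]/(x^4-x^3-x^2-x+1)$ and $G=R\rtimes\langle\theta\rangle\simeq\ZZ^4\rtimes\ZZ$, where $\theta$ acts as multiplication by $x$. Then $G$ has an automorphism $\varphi$ with
$$\|\varphi^m\|=O(m)\quad(m\geq1)\qquad\text{and}\qquad\str(\varphi^{-1})\geq\lambda:=\Big(\frac{3+\sqrt{13}}{2}\Big)^{1/2}>1.$$
Moreover, there are $c,C>0$ such that $\exp(cn)\leq\beta_G(n)\leq\alpha_G(n)\leq\exp(Cn)$ for all large $n$.
\end{prop}
\begin{proof}
We use the generators $a=1\in R$ and $\theta$. The defining polynomial takes the value $-1$ at $x=1$, so $x-1$ is a unit of $R$. Let $\varphi$ fix $\theta$ and act on $R$ as multiplication by $u=(x-1)^{-1}$.

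The roots of the polynomial satisfy $x+x^{-1}=(1\pm\sqrt{13})/2$. So they are $\eta,\eta^{-1},\zeta,\bar\zeta$, where $\eta>1$, $|\zeta|=1$ and $|\zeta-1|=\lambda$. The map $v\mapsto(v(\eta),v(\eta^{-1}),v(\zeta))$ embeds $R$ as a lattice in $V=\RR\times\RR\times\CC$. Thus $G$ is a cocompact lattice in $\widehat G=V\rtimes\langle\theta\rangle$.

Let $\Sigma$ be the compact generating set of $\widehat G$ formed by $\theta^{\pm1}$ and the vectors whose three coordinates have modulus at most $1$. On $G$, word length is at most a constant times $\Sigma$-length. Indeed, write $\widehat G=G\Omega$ with $\Omega$ compact and $1\in\Omega$, and replace each partial product of a $\Sigma$-word by its factor in $G$. Consecutive factors differ by elements of the finite set $G\cap\Omega\Sigma\Omega^{-1}$.

Write $u^m=(v_1,v_2,v_3)$. The numbers $v_1,v_2$ are bounded by $\exp(O(m))$. So $(v_1,0,0)$ and $(0,v_2,0)$ are conjugate into $\Sigma$ by powers $\theta^{j}$ with $|j|=O(m)$. Also $(0,0,v_3)\in\Sigma$, because $|v_3|=\lambda^{-m}$. Hence $\varphi^m(a)=u^m$ has length $O(m)$.

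On the other hand, $G$ acts on $\CC$ by isometries, with $a:z\mapsto z+1$ and $\theta:z\mapsto\zeta z$. Each generator moves $0$ by at most $1$, so the word length of $v\in R$ is at least the modulus of $v(\zeta)$. The conjugates of $v$ are the elements $x^jv$, which give the same modulus. Therefore $|\varphi^{-m}(a)|_c\geq\lambda^m$. This proves the bound on $\str(\varphi^{-1})$ and the lower bound on $\beta_G$.

For the upper bound, let $\psi\in\Aut(G)$ have norm at most $n$. The subgroup $R=(x-1)R=[G,G]$ is characteristic. So $\psi$ restricts to a matrix in $\GL_4(\ZZ)$, and $\psi(\theta)=v\theta^{\pm1}$ with $v\in R$. The $R$-component of an element of length $O(n)$ has coordinates bounded by $\exp(O(n))$. This bounds $v$ and the matrix, and by Cramer's rule also the inverse matrix. Since $\psi^{-1}(\theta)^{\pm1}=\psi^{-1}(v)^{-1}\theta$, we get $\|\psi^{-1}\|\leq\exp(O(n))$.
\end{proof}

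In particular, this group satisfies (\ref{undistorted}) for no choice of representations and valued fields. Among all finitely generated groups there is no bound at all.

\begin{prop}\label{Parbitrary}
For every nondecreasing function $f:\mathbb{N}\to\mathbb{N}$ there is a group $G$ on three generators such that $\alpha_G(n)\geq\beta_G(n)\geq f(n)$ for all $n\geq21$.
\end{prop}
\begin{proof}
For each $j\geq1$ choose a power of two $m_j\geq\max\{4,2f(8j+20)\}$. Let $W$ be the Coxeter group with generators $\sigma_i$, $i\in\ZZ$, in which $\sigma_i\sigma_{i+j}$ has order $m_j$. Let $H=W\rtimes\langle\theta\rangle$, where $\theta$ shifts the indices by one. Let $G=\FF_2[H]\rtimes H$, with $H$ acting by left multiplication. Then $G$ is generated by $\sigma_0$, $\theta$ and $b=1\in\FF_2[H]$.

Fix $j$ and set $m=m_j$. The element $g=\sigma_0\theta^j\sigma_0\theta^{-j}$ has order $m$ and length at most $2j+2$. Since $X^m-1=(X-1)^m$ is prime to $1+X+X^2$ in $\FF_2[X]$, the element $u=1+g+g^2$ is a unit of $\FF_2[\langle g\rangle]$. Let $\varphi\in\Aut(G)$ fix $H$ and act on $\FF_2[H]$ as right multiplication by $u$. Then $\varphi(b)=bgbgbg^{-2}$, so $\|\varphi\|\leq8j+13$.

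Write $u^{-1}=\sum_{i\in\ZZ/m}v_ig^i$. Then $v_i+v_{i-1}+v_{i-2}=0$ for $1\leq i\leq m-1$. If two consecutive terms of $v_0,\ldots,v_{m-1}$ vanished, this recurrence would force all of them to vanish. Hence the support of $\varphi^{-1}(b)=u^{-1}$ has at least $m/2$ elements. Its conjugates in $G$ are its left translates, which have supports of the same size. A word representing an element of $\FF_2[H]$ needs a letter $b$ for each point of the support, so $|\varphi^{-1}(b)|_c\geq m/2$.

We conclude that $\beta_G(8j+13)\geq f(8j+20)$ for all $j\geq1$. Both functions are nondecreasing, and the statement follows.
\end{proof}

\end{document}
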